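# The Rothschild conjecture for competing players, and exactly when it holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players pull arms of the same bandit and observe each other's actions but not each other's rewards. Each maximizes her own discounted reward plus $\lambda$ times the other's. Brânzei and Peres asked whether competing ($\lambda=-1$) and neutral ($\lambda=0$) players settle on the same arm in every Nash equilibrium when there are several risky arms. We prove that they do, for any number of arms and any joint prior without ties. We also determine every $\lambda$ for which this holds for general reward distributions. With discount factor $\beta$, the set is exactly
$$\{-1\}\cup\{-\sqrt\beta\}\cup[-\beta,0].$$
For competing players and Bernoulli arms we prove a rate of agreement that is uniform over priors and equilibria.

## 1. Introduction

Rothschild [8] showed that an optimal player of a discounted bandit may settle on an inferior arm. He asked whether players who watch each other must at least settle on the *same* arm.

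Brânzei and Peres [4] extended the question to players who care about each other's rewards. Let $\Gamma_A$ and $\Gamma_B$ be the total discounted rewards of Alice and Bob. Alice maximizes the expectation of $\Gamma_A+\lambda\Gamma_B$, and Bob that of $\Gamma_B+\lambda\Gamma_A$.

### Previous results

- Aoyagi [1] proved agreement for neutral players and two Bernoulli arms whose success probabilities differ by a fixed margin.
- Rosenberg, Solan and Vieille [7] treated general games with purely informational externalities, which include the case $\lambda=0$. They showed that an action played infinitely often is myopically optimal for the limit beliefs of the player and of her neighbours.
- Brânzei and Peres [4] proved agreement for $\lambda\in\{-1,0\}$ with one known arm and **one** risky Bernoulli arm, assuming no ties. They gave counterexamples when $\lambda>0$ and $\beta>1/(1+\lambda)$, and when $\lambda<-1/\beta^2$. Their Question 5 asks whether neutral and competing players agree when there are multiple risky arms.

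We know of no earlier agreement theorem for competing players with two or more risky arms, nor for any $\lambda\in(-1,0)$.

### Model

Nature draws a state $\omega$ from a prior on a standard Borel space. In state $\omega$, arm $k\in\{1,\dots,K\}$ has reward law $\nu_k$ on $[0,1]$, with mean $\theta_k$. The arms may be arbitrarily correlated under the prior. Given $\omega$, all pulls are independent.

In round $t=0,1,\dots$, Alice and Bob simultaneously pull arms $a_t$ and $b_t$. Each sees both arms and only her or his own reward. Since only expectations matter, we put
$$\Gamma_A=\sum_t\beta^t\theta_{a_t},\qquad \Gamma_B=\sum_t\beta^t\theta_{b_t},\qquad 0<\beta<1 .$$
A pure strategy is a Borel map from finite sequences of triples (own arm, own reward, opponent's arm) to arms. A mixed strategy selects a pure strategy measurably from a private random seed.

The bandit is **learnable** if, for each arm, some estimator based on $n$ independent samples converges almost surely to $\nu_k$ in total variation as $n\to\infty$. Every Bernoulli bandit is learnable. So is every bandit with discrete reward laws (use the empirical law), and every bandit whose reward laws have densities (use histograms [5]).

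The bandit is **tie-free** if $\theta_1,\dots,\theta_K$ are almost surely distinct. An arm is **recurrent** if some player pulls it infinitely often.

### Results

Let $\Lambda_\beta=\{-1,-\sqrt\beta\}\cup[-\beta,0]$.

**Theorem 1.** *Let $\lambda\in\Lambda_\beta$. In every Nash equilibrium of every learnable bandit, almost surely all recurrent arms have the same mean. In particular, if the bandit is tie-free, then almost surely both players pull one and the same arm in all sufficiently late rounds.*

This answers Question 5 of [4] affirmatively. The absence of ties is needed for the last sentence, as two identical known arms show.

**Theorem 2.** *Let $\lambda\in\mathbb R\setminus\Lambda_\beta$. There is a tie-free bandit with finitely many states and reward values that has a Nash equilibrium in which Alice always pulls arm 1 and Bob always pulls arm 2.*

So agreement holds in all equilibria of all tie-free learnable bandits **if and only if** $\lambda\in\Lambda_\beta$. In particular, the zero-sum game is an isolated case.

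**Theorem 3.** *Let $\lambda=-1$ and let the arms be Bernoulli. For every prior, every Nash equilibrium and every $T\ge1$,*
$$\sum_{t<T}\mathbb E(\theta_{a_t}-\theta_{b_t})^2\le 2K\sqrt T+\frac{32}{1-\beta}\sqrt{KT\bigl(1+\log(4KT)\bigr)} .$$

The case $\lambda=0$ of Theorem 1 is a short step from [7], so the main contribution concerns $\lambda\ne0$. Our counterexamples for $-1<\lambda<-\beta$ use correlated, non-Bernoulli arms. We do not decide whether Bernoulli counterexamples exist in that range.

### The main idea

A competing player may decline to use what she knows, because using it informs her opponent. So one cannot argue, as for neutral players, that play becomes myopic once learning stops.

Instead we use the players' threats. Each equilibrium strategy specifies a response to every deviation. We let each player deviate and then run one of her own responses, so that the two continuation payoffs cancel. What remains is an inequality about a single round. In the zero-sum case it says roughly that the two players together earn at least what an outside observer could earn from two adaptive pulls. This forces agreement.

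## 2. Three basic facts

Fix a Nash equilibrium. Let $\mathcal P_t$ be the $\sigma$-field generated by the actions before round $t$. Let $\mathcal F^A_t$ be generated by $\mathcal P_t$, Alice's seed and her rewards before round $t$. Define $\mathcal F^B_t$ likewise.

Let $I_A$ and $I_B$ be the sets of arms that each player pulls infinitely often, and let $I=I_A\cup I_B$. These sets are $\mathcal P_\infty$-measurable. Put
$$q_k=\mathbb E[\theta_k\mid\mathcal P_\infty],\qquad m=\max_k q_k .$$

**(F1) Convergence** [3]. If $Z_t\to Z$ almost surely, the $Z_t$ are uniformly bounded, and $\mathcal G_t\uparrow\mathcal G_\infty$, then $\mathbb E[Z_t\mid\mathcal G_t]\to\mathbb E[Z\mid\mathcal G_\infty]$ almost surely.

**(F2) Optimality on the path.** Suppose Alice changes her play from round $t$ on, using $\mathcal F^A_t$ and fresh randomness. Almost surely, this does not increase her expected continuation utility given $\mathcal F_t^A$. Otherwise she would profit by making the change only on the event where it does. The same holds for Bob. This uses only the Nash property.

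**(F3) The public bound.** Actions are $\mathcal P_\infty$-measurable, so $\mathbb E[\theta_{a_s}\mid\mathcal P_\infty]=q_{a_s}\le m$. Hence, for every $s$ and every $\sigma$-field $\mathcal G\subseteq\mathcal P_\infty$,
$$\mathbb E[\theta_{a_s}\mid\mathcal G]\le\mathbb E[m\mid\mathcal G].$$
The same holds for $b_s$.

## 3. Proof of Theorem 1 for $\lambda=-1$ and $\lambda=-\sqrt\beta$

Write $c=-\lambda$, so that $c^2=\beta^d$ with $d\in\{0,1\}$. In both cases
$$1-c^2=d(1-\beta).\tag{1}$$
A reader interested only in the zero-sum game can set $c=1$ and $d=0$, and ignore the symbols $\sharp$ and $\flat$.

For pure strategies $\alpha$ of Alice and $\gamma$ of Bob, let $u_A(\alpha,\gamma)$ and $u_B(\alpha,\gamma)$ be the expected utilities *given the state*. They lie in an interval of length at most $R=2/(1-\beta)$.

**Lemma 4 (cancellation).** *Fix an arm $j$. There are transformations $\alpha\mapsto\alpha^\sharp$ and $\gamma\mapsto\gamma^\flat$ such that, for all $\alpha$ and $\gamma$ and in every state,*
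$$u_A(\alpha^\sharp,\gamma)+c\,u_B(\alpha,\gamma^\flat)=d\,\theta_j .$$

*Proof.* If $d=0$, take both transformations to be the identity.

Let $d=1$. The strategy $\alpha^\sharp$ pulls $j$, discards the reward, and then runs $\alpha$ one round late. It carries out step $s$ of $\alpha$ in round $s+1$. For that step it reports to $\alpha$ the reward just obtained and Bob's arm from round $s$.

The strategy $\gamma^\flat$ runs $\gamma$ on time, but reports Alice's arms $a_0,a_1,\dots$ to it as $j,a_0,a_1,\dots$.

The programs $\alpha$ and $\gamma$ interact identically under $(\alpha^\sharp,\gamma)$ and under $(\alpha,\gamma^\flat)$. In both, after step $s$, program $\alpha$ is told $b_s$ and program $\gamma$ is told $a_{s-1}$, where $a_{-1}=j$. Let $X$ and $Y$ be their expected rewards, with step $s$ discounted by $\beta^s$. Then
$$u_A(\alpha^\sharp,\gamma)=\theta_j+\beta X-cY,\qquad u_B(\alpha,\gamma^\flat)=Y-cX .$$
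Since $c^2=\beta$, the identity follows. ∎

### Continuation strategies

Let $\alpha_t$ and $\gamma_t$ be the pure strategies that the players follow from round $t$ on. They are determined by $\mathcal F^A_t$ and $\mathcal F^B_t$ respectively. Put $U^A_t=u_A(\alpha_t,\gamma_t)$ and $U^B_t=u_B(\alpha_t,\gamma_t)$.

The sum $U^A_t+cU^B_t$ equals $1-c^2$ times Alice's expected continuation reward. So (1) and (F3) give
$$\mathbb E[U^A_t+cU^B_t\mid\mathcal G]\le d\,\mathbb E[m\mid\mathcal G]\qquad\text{for }\mathcal G\subseteq\mathcal P_t.\tag{2}$$

Let $x_t$ and $y_t$ be the rewards of Alice and Bob in round $t$. For an arm $i$, define:

- $\alpha\langle i\rangle$, the continuation of $\alpha_t$ after the triple $(a_t,x_t,i)$;
- $\gamma\langle i\rangle$, the continuation of $\gamma_t$ after the triple $(b_t,y_t,i)$.

These are the players' responses to seeing the opponent pull $i$ in round $t$. In particular $\alpha\langle b_t\rangle=\alpha_{t+1}$.

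### Fabricating a reward

Let $e^A_{t,k}$ be the total variation distance between $\nu_k$ and Alice's estimate of it from her pulls before round $t$. Put $e^A_t=e^A_{t,a_t}$, and define $e^B_{t,k}$ and $e^B_t$ likewise.

Almost surely, $e^A_{t,k}\to0$ if $k\in I_A$, and $e^A_{t,k}$ is eventually constant otherwise. Since $a_t\in I_A$ for all large $t$, we have $e^A_t\to0$. Similarly $e^B_t\to0$.

If Alice deviates in round $t$, she does not obtain $x_t$. She can draw a substitute from her estimate of $\nu_{a_t}$. Given $\omega$, $\mathcal F^A_t$ and $\mathcal F^B_t$, both $x_t$ and the substitute are independent of $y_t$, and their laws are at distance $e^A_t$. The substitution therefore changes her conditional expected utility by at most $Re^A_t$. The same applies to Bob.

In each round-$t$ deviation below, the deviator fabricates the missing reward in this way.

### Step 1: almost surely $q_k=m$ for every recurrent arm $k$

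Fix an arm $j$ and use it in Lemma 4.

Let Alice pull $j$ in round $t$ and then follow $\alpha_{t+1}^\sharp$. Bob responds with $\gamma\langle j\rangle$. His action in round $t$ is unaffected, so (F2) gives
$$\mathbb E\bigl[\theta_j-\theta_{a_t}+\beta u_A(\alpha_{t+1}^\sharp,\gamma\langle j\rangle)-\beta U^A_{t+1}-Re^A_t\bigm|\mathcal F^A_t\bigr]\le0.\tag{3}$$

On the equilibrium path, Bob can switch to $\gamma\langle j\rangle^\flat$ in round $t+1$. Thus
$$\mathbb E\bigl[u_B(\alpha_{t+1},\gamma\langle j\rangle^\flat)-U^B_{t+1}\bigm|\mathcal F^B_{t+1}\bigr]\le0.\tag{4}$$

Let $\mathcal G_t=\sigma(\mathcal P_t,a_t)$. It is contained in $\mathcal F^A_t$, in $\mathcal F^B_{t+1}$ and in $\mathcal P_{t+1}$, and it increases to $\mathcal P_\infty$. Condition (3) and (4) on $\mathcal G_t$, and add $\beta c$ times (4) to (3). Lemma 4 and (2) yield
$$\mathbb E\bigl[(1+\beta d)\theta_j-\theta_{a_t}-\beta d\,m\bigm|\mathcal G_t\bigr]\le R\,\mathbb E[e^A_t\mid\mathcal G_t].$$

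By (F1), the right side tends to zero almost surely. On the event $\{a_t=k\}$ we have $\mathbb E[\theta_{a_t}\mid\mathcal G_t]=\mathbb E[\theta_k\mid\mathcal G_t]$. For $k\in I_A$, let $t\to\infty$ along the rounds with $a_t=k$. We get
$$(1+\beta d)q_j\le q_k+\beta d\,m .$$
Almost surely this holds for all $j$ at once. Choosing $j$ with $q_j=m$ gives $q_k=m$. The same argument applies to $k\in I_B$.

### Step 2: the two-pull inequality

Fix arms $j$ and $k$, and again use $j$ in Lemma 4. For $i\in\{j,k\}$ put
$$A_i=u_A(\alpha\langle j\rangle^\sharp,\gamma\langle i\rangle),\qquad B_i=u_B(\alpha\langle j\rangle,\gamma\langle i\rangle^\flat).$$
Then $A_i+cB_i=d\theta_j$.

*Bob's deviation.* Bob pulls $j$ in round $t$ and receives a reward $z\in[0,1]$. He sets $i=j$ with probability $z$ and $i=k$ otherwise, and then follows $\gamma\langle i\rangle^\flat$. Alice responds with $\alpha\langle j\rangle$.

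Given the state and the past, the choice $i=j$ has probability exactly $\theta_j$. It is independent of Alice's reward and of Bob's fabricated reward. By (F2),
$$\mathbb E\bigl[\theta_j-c\theta_{a_t}+\beta\bigl(\theta_jB_j+(1-\theta_j)B_k\bigr)-U^B_t\bigm|\mathcal P_t\bigr]\le R\,\mathbb E[e^B_t\mid\mathcal P_t].\tag{5}$$

*Alice's deviation.* Let $\hat\theta_j$ be the mean of her estimate of $\nu_j$. She sets $i=j$ with probability $\hat\theta_j$ and $i=k$ otherwise. She pulls $i$ and then follows $\alpha\langle j\rangle^\sharp$, whichever arm Bob pulled. Bob responds with $\gamma\langle i\rangle$.

Since $|\hat\theta_j-\theta_j|\le e^A_{t,j}$, replacing $\hat\theta_j$ by $\theta_j$ changes her expected utility by at most $Re^A_{t,j}$. By (F2),
$$\begin{aligned}\mathbb E\bigl[\theta_j^2+(1-\theta_j)\theta_k-c\theta_{b_t}+\beta\bigl(\theta_jA_j+(1-\theta_j)A_k\bigr)-U^A_t\bigm|\mathcal P_t\bigr]\\ \le R\,\mathbb E[e^A_t+e^A_{t,j}\mid\mathcal P_t].\end{aligned}\tag{6}$$

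Add $c$ times (5) to (6). Using $A_i+cB_i=d\theta_j$ and (2), we obtain
$$\begin{aligned}\mathbb E\bigl[\theta_j(\theta_j-\theta_k)+\theta_k+(c+\beta d)\theta_j-c^2\theta_{a_t}-c\theta_{b_t}-dm\bigm|\mathcal P_t\bigr]\\ \le R\,\mathbb E[e^A_t+e^B_t+e^A_{t,j}\mid\mathcal P_t].\end{aligned}\tag{7}$$

### Step 3: conclusion

By (F3), inequality (7) remains true with $\theta_{a_t}$ and $\theta_{b_t}$ replaced by $m$. Let $t\to\infty$ on the event $\{j\in I_A,\ k\in I\}$, which belongs to $\mathcal P_\infty$. On this event the right side tends to zero by (F1), and $q_j=q_k=m$ by Step 1. Hence, using (1),
$$\mathbb E[\theta_j(\theta_j-\theta_k)\mid\mathcal P_\infty]\le\bigl(c^2-1+d(1-\beta)\bigr)m=0 .$$

Exchanging the players gives the same inequality on $\{j\in I_B,\ k\in I\}$. So it holds on $\{j,k\in I\}$. Exchange $j$ and $k$ and add:
$$\mathbb E[(\theta_j-\theta_k)^2\mid\mathcal P_\infty]\le0\qquad\text{on }\{j,k\in I\}.$$
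Thus $\theta_j=\theta_k$ almost surely on that event. ∎

## 4. Proof of Theorem 3

Here $c=1$ and $d=0$. Estimate each arm by its empirical mean, or by $1/2$ before its first pull. Put
$$F_{jk}=(\theta_j-\theta_k)^2+2(\theta_j+\theta_k)\in[0,4],\qquad M^{jk}_t=\mathbb E[F_{jk}\mid\mathcal P_t].$$
Add (7) to the inequality obtained from it by exchanging both the players and the arms $j,k$. For all $j$ and $k$, this gives
$$M^{jk}_t-2\,\mathbb E[\theta_{a_t}+\theta_{b_t}\mid\mathcal P_t]\le R\,\mathbb E[2e^A_t+2e^B_t+e^A_{t,j}+e^B_{t,k}\mid\mathcal P_t].\tag{8}$$
We evaluate both sides at $(j,k)=(a_t,b_t)$, take expectations, and sum over $t<T$.

*The left side.* Since $a_t$ and $b_t$ are $\mathcal P_{t+1}$-measurable, $\mathbb EM_{t+1}^{a_tb_t}=\mathbb EF_{a_tb_t}$. As in Aumann and Maschler [2], Cauchy–Schwarz and the orthogonality of martingale increments give
$$\sum_{t<T}\mathbb E\bigl|M^{a_tb_t}_{t+1}-M^{a_tb_t}_t\bigr|\le\Bigl(T\sum_{j,k}\operatorname{Var}F_{jk}\Bigr)^{1/2}\le2K\sqrt T .$$
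So the left side of (8) sums to at least $\sum_{t<T}\mathbb E(\theta_{a_t}-\theta_{b_t})^2-2K\sqrt T$.

*The right side.* Draw each player's successive rewards from each arm in advance. Let $W$ be the maximum of $\sqrt{n+1}$ times the estimation error after $n$ samples, over both players, all arms and all $0\le n<T$. Hoeffding's inequality gives $\mathbb P(W>w)\le4KTe^{-w^2}$. Hence
$$\|W\|_2^2\le1+\log(4KT).$$
By Doob's inequality, $W^*=\sup_t\mathbb E[W\mid\mathcal P_t]$ satisfies $\mathbb EW^*\le2\|W\|_2$.

Let $n_{t,j}$ be the number of Alice's pulls of $j$ before round $t$. It is $\mathcal P_t$-measurable, so
$$e^A_{t,j}\le\frac{W}{\sqrt{n_{t,j}+1}},\qquad\mathbb E[e^A_{t,j}\mid\mathcal P_t]\le\frac{W^*}{\sqrt{n_{t,j}+1}} .$$
Also $\sum_{t<T}(n_{t,a_t}+1)^{-1/2}\le2\sqrt{KT}$. The same bounds hold for Bob. So the right side of (8) sums to at most
$$2R\sqrt{KT}\,(4\mathbb EW+2\mathbb EW^*)\le16R\sqrt{KT}\,\|W\|_2 .$$
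This proves the theorem. ∎

## 5. Proof of Theorem 1 for $-\beta\le\lambda\le0$

In this range we can allow any finite number of players, and learnability is not needed.

**Theorem 5.** *Suppose finitely many players observe all actions and their own rewards. Player $i$ has utility $\Gamma_i-\sum_{l\ne i}c_{il}\Gamma_l$, where $c_{il}\ge0$ and $c_i:=\sum_{l\ne i}c_{il}\le\beta$. Then in every Nash equilibrium, almost surely all recurrent arms have the same mean.*

*Proof.* The notation and facts of Section 2 carry over. Write $a^i_t$ for the arm of player $i$ in round $t$.

*A hedging strategy.* Fix an arm $j$. Player $i$ first pulls $j$. In each later round, using fresh randomness, she copies player $l$'s previous arm with probability $c_{il}/\beta$. With the remaining probability $1-c_i/\beta$ she pulls $j$. Whatever the others do,
$$\mathbb E[\Gamma_i\mid\omega]=\theta_j+\frac{\beta-c_i}{1-\beta}\theta_j+\sum_{l\ne i}c_{il}\,\mathbb E[\Gamma_l\mid\omega].$$
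So her expected utility given $\omega$ is exactly $(1-c_i)\theta_j/(1-\beta)$. This is a randomized form of the copying strategy in [4], in the spirit of zero-determinant strategies [6].

*Consequences of equilibrium.* Fix $i$ and $t$, and let $\mathcal G_t=\sigma(\mathcal P_t,a^i_t)$. Let $C=(c_{il})$, with zero diagonal, and define vectors $\Delta$ and $Z$ by
$$\Delta_l=\sum_{s\ge0}\beta^s\bigl(\theta_{a^l_{t+1+s}}-\theta_j\bigr),\qquad Z=\Delta-C\Delta .$$
Thus $Z_l$ is the excess of player $l$'s utility from round $t+1$ on over the value of hedging. By (F2), $\mathbb E[Z_l\mid\mathcal G_t]\ge0$ for every $l$.

The row sums of $C$ are at most $\beta<1$, so $\Delta=\sum_{r\ge0}C^rZ$. Since $C$ is nonnegative, this and (F3) give
$$\mathbb E[Z_i\mid\mathcal G_t]\le\mathbb E[\Delta_i\mid\mathcal G_t]\le\frac{\mathbb E[m-\theta_j\mid\mathcal G_t]}{1-\beta}.$$

Let $m^i_t=\max_k\mathbb E[\theta_k\mid\mathcal F^i_t]$ for $t\le\infty$. Player $i$ could pull a maximizing arm in round $t$ and hedge afterwards. Hence
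$$\mathbb E[m^i_t-\theta_{a^i_t}\mid\mathcal G_t]\le\beta\,\mathbb E[Z_i\mid\mathcal G_t]\le\frac{\beta}{1-\beta}\mathbb E[m-\theta_j\mid\mathcal G_t].$$
As in Step 1, pass to the limit along the rounds in which she pulls $k\in I_i$, and then choose $j$ with $q_j=m$. This gives the first inequality in
$$\mathbb E[m^i_\infty\mid\mathcal P_\infty]\le q_k\le m\le\mathbb E[m^i_\infty\mid\mathcal P_\infty].$$
The last inequality is Jensen's.

So $q_k=m$ for every recurrent arm $k$, and $\mathbb E[m^i_\infty\mid\mathcal P_\infty]=m$ for every player $i$. On $\{k\in I\}$, the nonnegative variable $m^i_\infty-\mathbb E[\theta_k\mid\mathcal F^i_\infty]$ therefore has conditional mean zero given $\mathcal P_\infty$, and so vanishes. It follows that, for every player $i$,
$$\mathbb E[\theta_j-\theta_k\mid\mathcal F^i_\infty]=0\qquad\text{on }\{j,k\in I\}.\tag{9}$$
For $C=0$, statement (9) is contained in [7].

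*Conclusion.* Let $E=\{j\in I_i,\ k\in I_l\}\in\mathcal P_\infty$. By the strong law of large numbers, up to null sets, $\theta_j\mathbf 1_E$ is $\mathcal F^i_\infty$-measurable and $\theta_k\mathbf 1_E$ is $\mathcal F^l_\infty$-measurable. By (9), both are orthogonal to $\theta_j-\theta_k$. Subtracting gives $\mathbb E[(\theta_j-\theta_k)^2\mathbf 1_E]=0$. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

We allow bounded real rewards, since a positive affine map into $[0,1]$ preserves equilibria.

An arm is **safe** if its reward law has mean $0$ and does not depend on the state. A **punishment** is a strategy of Bob that pulls a safe arm in round $0$ and, for some $\eta>0$, holds every strategy of Alice to expected utility at most $-\eta$.

**Lemma 6.** *Suppose arms 1 and 2 are safe and a punishment exists. Perturb all means by at most $\delta$, without changing what pulls reveal about the state. If $\delta$ is small enough, there is a Nash equilibrium in which Alice always pulls arm 1 and Bob always pulls arm 2.*

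*Proof.* Each player pulls the assigned arm until the other deviates. The player then follows the punishment, counting the round of the deviation as round $0$. Nothing is learned about the state before a deviation.

Put $\delta'=\delta(1+|\lambda|)/(1-\beta)$. At any round, conforming forever is worth at least $-\delta'$, and deviating is worth at most $-\eta+\delta'$. It suffices to take $2\delta'<\eta$. ∎

It remains to construct punishments and to break ties by a small perturbation. In Sections 6.1 and 6.2, arms 1 and 2 are Bernoulli$(1/2)$ and we subtract $1/2$ from all rewards. There the tie is broken by lowering one success probability by $\delta$.

### 6.1 The case $\lambda>0$

Add an arm that never succeeds. As in [4], Bob punishes by pulling the bad arm from round $1$ on. Alice's utility is at most $-\lambda\beta/(2(1-\beta))$.

### 6.2 The case $\lambda=-c<-1$

Add a risky arm whose success probability is $1$ with probability $1/(2+\beta)$ and is $0$ otherwise. Put $g=1/(2(2+\beta))$.

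After centring, this arm has prior mean $-\beta g$, and one pull reveals it. A player who knows it can earn $g$ per round in expectation, and no more. So the best expected total reward of a player who pulls it in round $0$ is
$$G=-\beta g+\frac{\beta g}{1-\beta}=\frac{\beta^2g}{1-\beta}>0 .$$

Suppose Alice pulls a safe arm in round $0$. Bob then pulls the risky arm in round $1$ and a best arm afterwards, earning $\beta G$. If Alice also pulls it in round $1$, she earns at most $\beta G$. Otherwise she has no information before round $3$, and earns at most $\beta^3g/(1-\beta)=\beta G$. Her utility is at most $(1-c)\beta G<0$.

Suppose Alice pulls the risky arm in round $0$. If $c\beta>1$, Bob plays as above, and her utility is at most $(1-c\beta)G<0$.

If instead $c\beta\le1$, Bob pulls a safe arm in round $1$ and then always copies her previous arm. Then $\mathbb E\Gamma_B=\beta(\mathbb E\Gamma_A+\beta g)$, so her utility is
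$$(1-c\beta)\mathbb E\Gamma_A-c\beta^2g\le(1-c)G<0 .$$

### 6.3 The case $\lambda=-c$ with $\beta<c<1$ and $c^2\ne\beta$

The construction is an arms race. A player can slowly buy a red key that unlocks prizes. Using the key reveals it. An opponent who has bought a blue key can then unlock larger prizes.

Choose $D\in\{1,2\}$ with $\beta^D<c^2<\beta^{D-1}$. These two inequalities allow us to choose $\rho$ and $\kappa$ with
$$\frac1c<\rho<\frac c{\beta^D}<\kappa<\frac1{c\beta}.\tag{10}$$
By (10) and $c>\beta$, there is a positive integer $L$ such that
$$L\bigl(c\rho-\max(1,\rho\beta)\bigr)\ge\frac\rho{1-\beta},\qquad L\bigl(c-\max(\beta,\rho\beta^D)\bigr)\ge\frac{\rho+1}{1-\beta}+1.\tag{11}$$
We will then choose a small probability $\pi$, a large integer $n$ and a large integer $N$, in that order.

#### The bandit

Each pull returns a payoff and possibly a private message, both determined by the state. At the end we encode the messages in the rewards.

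The state consists of the following independent uniform objects:

- elements $\xi_1,\dots,\xi_n$ of $\mathbb Z_N$;
- functions $\phi_1,\dots,\phi_n:\mathbb Z_N\to\mathbb Z_N$;
- a red and a blue password in $\mathbb Z_N$ for each $\ell=1,\dots,L-1$.

Put $\xi=\sum_i\xi_i$ and $\phi=\sum_i\phi_i$. This is additive secret sharing (compare [9]): any $n-1$ shares are independent of their sum. For $\ell=0$, the red password is $\xi$ and the blue password is $(\xi,\phi(\xi))$.

Besides two safe arms, there are the following arms.

- **Red test $i$**, for $1\le i\le n$, pays $-1$ and reveals $\xi_i$.
- **Blue test $i$**, for $1\le i\le n$, pays $-\kappa$ and reveals $\phi_i$.
- For each colour and each $0\le\ell<L$ there is a **rung**, which has one arm for each possible value of its password. The arm labelled by the true password is **live**. The other arms pay $0$ and carry no message.

The live arm of red rung $\ell$ pays the **prize** $\beta^{-n-\ell}$. The live arm of blue rung $\ell$ pays the prize $\rho\beta^{-n-\ell-1}$. If $\ell<L-1$, the live arm also reveals the password of rung $\ell+1$ of the same colour.

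To **climb** a colour means to pull its live arms in consecutive rounds, starting at rung $0$, and then to stay at the top.

The largest payoff is $H=\rho\beta^{-n-L}$. One player's prizes from round $2n-2$ on have discounted total at most
$$\varepsilon_n=\frac{\rho\beta^{n-L-2}}{1-\beta},$$
which tends to $0$ as $n\to\infty$.

#### The punishment

Bob pulls a safe arm in round $0$. He privately chooses to attack with probability $\pi$ and to defend otherwise.

*Defence.* In each round he responds to Alice's previous arm.

- If it was red test $i$, he pulls blue test $i$.
- If it was the arm labelled $z$ on red rung $0$, and he has pulled all blue tests, he pulls the arm labelled $(z,\phi(z))$ on blue rung $0$.
- Otherwise he pulls a safe arm.

Once he finds the live arm of blue rung $0$, he climbs and ignores Alice.

*Attack.* He pulls the $n$ red tests in rounds $1,\dots,n$. If Alice pulled blue tests in at least $n-D$ of the rounds $0,\dots,n$, he **aborts** and pulls a safe arm forever. Otherwise he climbs red, starting in round $n+1$.

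#### Guessing is negligible

Say that Alice has **access** to a rung if Bob has already pulled its live arm, or if the relevant condition below holds.

- Red rung $0$: she has pulled all red tests.
- Blue rung $0$: she has access to red rung $0$ and has pulled all blue tests.
- Rung $\ell\ge1$: she has collected the prize of rung $\ell-1$ of that colour.

In the *idealized game*, her pulls on a rung to which she has no access always return $0$ and no message.

In that game, the password of an inaccessible rung has a coordinate that is uniform given her information. For $\ell\ge1$ this is immediate. Without access to red rung $0$, she lacks a share of $\xi$ and Bob has pulled no rung, so $\xi$ is uniform. With access to red rung $0$ but not to blue rung $0$, she lacks a share of $\phi$. Bob's failed attempts reveal only values $\phi(z)$ with $z\ne\xi$, so $\phi(\xi)$ is uniform.

Hence, in each round, she names an inaccessible password with probability at most $1/N$. The real and idealized games coincide until she does. Payoffs are discounted and are bounded independently of $N$. So for fixed $n$, her expected utilities in the two games differ by $O(1/N)$, uniformly over her strategies.

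It therefore suffices to treat the idealized game. There, induction on $\ell$ shows the following: if she has no access to rung $0$ of a colour before round $\tau$, she cannot collect its prize $\ell$ before round $\tau+\ell$.

Let $E$ be the event that Alice pulls a red test in round $0$ or $1$. It is independent of Bob's choice between attack and defence. The bounds below on $u=\Gamma_A-c\Gamma_B$ hold for every play of the idealized game.

#### Bob defends

A red test by Alice in round $t$, together with Bob's response, contributes at most $-(1-c\kappa\beta)\beta^t$ to $u$. This is negative by (10). Bob pulls no other tests, and Alice's blue tests only lower $u$.

Let $T$ be the first round in which she collects the prize of red rung $0$. She has no access to blue rung $0$ before round $\min(T+2,2n)$, since earning it alone takes $2n$ tests. In particular, if $T=\infty$, her prizes total at most $\varepsilon_n$.

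Suppose $T<\infty$. Bob has pulled all blue tests by the end of round $T$, so he climbs blue from round $T+1$. His discounted prizes total at least $\rho L\beta^{T-n}$.

Before round $2n$, Alice collects red prize $\ell$ no earlier than round $T+\ell$, and blue prize $\ell$ no earlier than round $T+2+\ell$. Each such prize has discounted value at most $\max(1,\rho\beta)\beta^{T-n}$. Use this bound for the $L$ rounds starting at $T$, and the bound $H$ on later payoffs. Her prizes then total at most
$$\beta^{T-n}\Bigl(L\max(1,\rho\beta)+\frac\rho{1-\beta}\Bigr)+\varepsilon_n\le c\rho L\beta^{T-n}+\varepsilon_n,$$
by (11).

So, with $\eta_1=\beta(1-c\kappa\beta)>0$, defence always gives
$$u\le\varepsilon_n-\eta_1\mathbf 1_E .\tag{12}$$

#### Bob attacks

Alice collects no prize before round $n$, and Bob's tests cost at most $1/(1-\beta)$. So in all cases
$$u\le M:=\frac{\rho\beta^{-L}+1}{1-\beta},\tag{13}$$
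and $M$ does not depend on $n$. Now suppose that $E$ does not occur.

*If Bob aborts,* Alice's blue tests have cost at least $\kappa\sum_{t=D+1}^n\beta^t$. Having spent $n-D$ rounds on them, she has no access to any rung before round $2n-D\ge2n-2$. Hence
$$u\le c\sum_{t=1}^n\beta^t-\kappa\sum_{t=D+1}^n\beta^t+\varepsilon_n .$$
As $n\to\infty$, the right side tends to $-\beta(\kappa\beta^D-c)/(1-\beta)$, which is negative by (10).

*If Bob climbs,* his prizes total at least $\beta L$ and his tests cost at most $\beta/(1-\beta)$. Since $E$ does not occur, Alice has no access to red rung $0$ before round $n+2$. After round $n$ she still lacks at least $D+1$ blue tests, so she has no access to blue rung $0$ before round $n+D+2$.

Each of her prizes therefore has discounted value at most $\beta\max(\beta,\rho\beta^D)$. Use this bound in rounds $n+1,\dots,n+L$, and the bound $H$ on later payoffs. By (11),
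$$u\le\beta\Bigl(L\max(\beta,\rho\beta^D)-cL+\frac{\rho+1}{1-\beta}\Bigr)\le-\beta .$$

So there is $\eta_2>0$ such that, for all large $n$, attack gives
$$u\le-\eta_2\qquad\text{outside }E.\tag{14}$$

#### Choosing the parameters

By (12)–(14),
$$\mathbb E[u\mid E]\le\varepsilon_n-(1-\pi)\eta_1+\pi M,\qquad\mathbb E[u\mid \text{not }E]\le\varepsilon_n-\pi\eta_2 .$$
Choose $\pi>0$ with $\pi M<(1-\pi)\eta_1$. Then choose $n$ so large that both bounds are negative. Finally choose $N$ so large that Bob's strategy is a punishment in the real game.

To remove the messages, give the finitely many triples (arm, payoff, message) distinct codes in $[0,1]$. Let the reward of a pull be its payoff plus $\delta$ times its code. For small $\delta>0$, distinct triples give distinct rewards. Each reward then conveys exactly the original payoff and message, and the bandit is tie-free. Lemma 6 completes the proof of Theorem 2. ∎
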